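\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cL}{\mathscr L}
\newcommand{\cO}{\mathscr O}
\newcommand{\cV}{\mathscr V}
\newcommand{\cW}{\mathscr W}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Kum}{\mathsf{Kum}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
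\DeclareMathOperator{\Pic}{Pic}

\title[Rank 4 bundles on HK fourfolds of Kummer type]{A short proof of O'Grady's theorem on rank 4 vector bundles on HK fourfolds of Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42 (primary); 14J60 (secondary)}

\begin{document}

\begin{abstract}
Let $(M,h)$ be a general polarized hyperk\"ahler fourfold of Kummer type, where $h$ has divisibility $i\in\{2,6\}$ and square congruent to $-6$ modulo $4i^2$. O'Grady proved that $M$ carries exactly one slope stable vector bundle of rank $4$ with first Chern class $h$ and discriminant $c_2(M)$, and that this bundle is rigid. We give a short proof that uses no Lagrangian fibration. We specialize to generalized Kummer varieties on which no wall separates $h$ from the Hilbert--Chow ray. There every such bundle gives equality in Bogomolov's inequality on an abelian fourfold, and this determines it.
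\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
On a $K3$ surface, Riemann--Roch and Serre duality show that a rigid stable vector bundle is determined by its Chern character. On a hyperk\"ahler (HK) fourfold this argument of Mukai breaks down, because it gives no control of $\Ext^2$. Nevertheless, O'Grady has proved existence and uniqueness theorems for varieties of type $K3^{[n]}$ in~\cite{OGmod,OGk3n}, and for fourfolds of Kummer type in~\cite{OGkum}. His method, surveyed in~\cite{OGsurvey}, is to specialize to a Lagrangian fibration and to compare two bundles fiber by fiber. One must then control the bundle on all fibers outside a subset of codimension $2$ of the base. In the Kummer case the general singular fiber of the model fibration is reducible and nonreduced, and a large part of~\cite{OGkum} is devoted to it.

The purpose of this paper is to show that a different specialization removes this difficulty.

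\subsection{Main result}
Let $\Kum^i_e$ be the moduli space of polarized HK fourfolds $(M,h)$ of Kummer type with $h$ primitive, of square $e$ and divisibility $i$ for the Beauville--Bogomolov--Fujiki form $q$. For the values of $(i,e)$ considered below, it is an irreducible quasi-projective variety of dimension $4$; irreducibility is due to Onorati~\cite{Ono}. We prove the following result, which is~\cite[Theorem~1.1]{OGkum} with the vanishing stated in all degrees.

\begin{thm}[O'Grady]\label{thm:main}
Let $i\in\{2,6\}$, and let $e$ be a positive integer with $e\equiv-6\pmod{4i^2}$. If $[(M,h)]\in\Kum^i_e$ is general, then up to isomorphism there is exactly one $h$ slope stable vector bundle $\cF$ on $M$ with
\begin{equation}\label{eq:inv}
r(\cF)=4,\qquad c_1(\cF)=h,\qquad \Delta(\cF)=8c_2(\cF)-3c_1(\cF)^2=c_2(M).
\end{equation}
Moreover $H^p(M,\End^0\cF)=0$ for all $p$.
\end{thm}

\subsection{Outline of the proof}
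Let $(A,\omega)$ be a polarized abelian surface with $\NS(A)=\ZZ\omega$. The generalized Kummer $K=K_2(A)$ resolves the quotient of an abelian fourfold $N$ by the symmetric group $G=\mathfrak S_3$. We have $\NS(K)=\ZZ\lambda\oplus\ZZ\delta$, where $\lambda$ comes from $N/G$ and $2\delta$ is the class of the exceptional divisor. A vector bundle $\cF$ on $K$ induces a $G$-equivariant reflexive sheaf $\wh\cF$ on $N$. The proof rests on three observations.
\begin{enumerate}
\item Take $h=i\lambda-k\delta$ with $k$ large, letting $\omega^2$ grow with $k$ so that $q(h)=e$. Then no wall separates $h$ from $\lambda$. Hence $h$ is ample, and $\wh\cF$ is semistable whenever $\cF$ is $h$ stable and satisfies~\eqref{eq:inv}. As $k$ varies, the pairs $(K,h)$ are Zariski dense in $\Kum^i_e$.
\item The rulings of the exceptional divisor contribute at least $c_2(K)\cdot\lambda^2$ to $\Delta(\cF)\cdot\lambda^2$. So if $\Delta(\cF)=c_2(K)$, then $\wh\cF$ gives equality in Bogomolov's inequality, and $\cF$ is balanced on a general ruling.
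\item These two properties determine $\wh\cF$, and then $\cF$.
\end{enumerate}

The bundle that we use for existence is not new. Its construction by the McKay correspondence, and the vanishing of the cohomology of its traceless endomorphisms, are due to the referee of~\cite{OGkum}; see Section~5 there. From~\cite{OGkum} we also take the use of $A[3]$-invariance to identify the discriminant, and the plan of proving uniqueness along a dense union of Noether--Lefschetz divisors. We give these arguments in full, and we use no result of~\cite{OGkum}. Testing stability against the Hilbert--Chow class goes back to Stapleton~\cite{Sta}. See~\cite{RZ} for generalized Kummers, and~\cite{OGproj} for its combination with the chamber structure for modular sheaves; in those papers it serves to prove that given bundles are stable. The inequality on blown-up surfaces behind item~(2) is a case of one in Buchdahl's paper~\cite[Section~2]{Buc}. To our knowledge, the choice of polarizations in item~(1), and the resulting classification of all stable bundles satisfying~\eqref{eq:inv}, are new.

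The analysis of smooth and singular Lagrangian fibers, the irreducibility of the discriminant curve and the monodromy computation of~\cite{OGkum} are not needed here. Neither are its Grothendieck--Riemann--Roch computations: the inequality in item~(2) also gives the one Chern number that we require.

\subsection{Organization of the paper}
Section~\ref{sec:prel} states the general results that we quote. Section~\ref{sec:ineq} proves the inequality of item~(2). In Section~\ref{sec:exist} we construct a bundle $\cE$ on $K$, and in Section~\ref{sec:uniq} we characterize it. Section~\ref{sec:proof} deals with item~(1) and proves Theorem~\ref{thm:main}.

\subsection{Conventions}
We work over $\CC$, and Chern classes lie in Betti cohomology. (Semi)stable always means slope (semi)stable. The discriminant of a sheaf of rank $r$ is $\Delta=2rc_2-(r-1)c_1^2=c_1^2-2r\ch_2$. It is unchanged by tensoring with a line bundle. We write $\End^0$ for the sheaf of traceless endomorphisms, and $T_x$ for translation by $x$.

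\section{Preliminaries}\label{sec:prel}

\subsection{Walls}
Let $M$ be a projective HK fourfold of Kummer type. For $\alpha,\beta\in H^2(M)$ one has (see~\cite{HT})
\begin{equation}\label{eq:fujiki}
\int_M\alpha\cdot\beta^3=9q(\alpha,\beta)q(\beta),\qquad \int_Mc_2(M)\cdot\alpha^2=54q(\alpha).
\end{equation}
In this paper a \emph{wall} is a hyperplane $\xi^\perp\subset\NS(M)_\RR$, where $\xi\in\NS(M)$ and $-72\le q(\xi)<0$.

\begin{thm}\label{thm:walls}
Let $h',h''\in\NS(M)_\QQ$ lie in the positive cone, with $h'$ ample. Suppose that the segment $[h',h'']$ meets no wall. Then:
\begin{enumerate}
\item $h''$ is ample;
\item a rank $4$ vector bundle with discriminant $c_2(M)$ is $h'$ stable if and only if it is $h''$ stable.
\end{enumerate}
\end{thm}

Item~(1) follows from the description of the ample cone in~\cite{Yos} and~\cite[Section~2]{KLM}. That cone is a connected component of the complement, in the positive cone, of certain hyperplanes $w^\perp$ with $w\in\NS(M)$ primitive and $-3/2\le q(w)/\divi(w)^2<0$. Since $\divi(w)$ divides $6$, these are walls in our sense. Item~(2) is~\cite[Proposition~3.4(2)]{OGmod}, a consequence of Bogomolov's inequality. By~\eqref{eq:fujiki} the bundle is modular, and the constant $a(\cF)$ of that proposition is $4^2\cdot54/(4\cdot3)=72$.

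\subsection{Semistable sheaves on abelian varieties}

\begin{thm}[Bogomolov, Simpson]\label{thm:flat}
Let $\cV$ be a semistable reflexive sheaf on a polarized abelian fourfold $(N,\theta)$. Then $\int_N\Delta(\cV)\cdot\theta^2\ge0$. If equality holds and $c_1(\cV)=0$, then $\cV$ is an iterated extension of line bundles in $\Pic^0(N)$.
\end{thm}

The inequality is~\cite[Theorem~7.3.1]{HL}. Under the further hypotheses, $\cV$ is an iterated extension of stable vector bundles with vanishing Chern classes by~\cite[Theorem~2]{Sim}. These come from irreducible unitary representations of $\pi_1(N)$ by~\cite[Theorem~5.1]{MR}, so they have rank $1$.

\subsection{Generalized Kummers}\label{subsec:kummer}
From now on $i\in\{2,6\}$, and $(A,\omega)$ is an abelian surface with a polarization of type $(1,2d)$ such that $\NS(A)=\ZZ\omega$. Let $K=K_2(A)$, let $N\subset A^3$ be the kernel of the sum, and let $G=\mathfrak S_3$ act on $N$ by permutations. Let $Y$ be the restriction to $K$ of Haiman's isospectral Hilbert scheme~\cite{Hai}. We have a commutative diagram
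\[
\xymatrix{Y\ar[r]^{\tau}\ar[d]_{\eta}&N\ar[d]^{\pi}\\ K\ar[r]^-{\gamma}&N/G,}
\]
where $\gamma$ is the Hilbert--Chow map, and $\eta$ is the quotient by $G$ and is flat of degree $6$.

Let $\theta=p_1^*\omega+p_2^*\omega+p_3^*\omega$, an ample class on $N$. It is the pull-back of an ample class $\bar\theta$ on $N/G$, and we set $\lambda=\gamma^*\bar\theta$. The exceptional divisor $\Gamma$ of $\gamma$ is prime, of class $2\delta$, and $-\delta$ is $\gamma$-ample. As is well known,
\[
\Pic(K)=\NS(K)=\ZZ\lambda\oplus\ZZ\delta,\qquad q(\lambda)=\omega^2=4d,\quad q(\lambda,\delta)=0,\quad q(\delta)=-6.
\]

Let $D\subset N$ be the locus where two coordinates agree. It is the union of three abelian surfaces, which meet only at the $81$ fixed points of $G$. Let $D^0\subset D$ be the complement of these points. Away from the fixed points, $\tau$ is the blow-up of $D^0$, and we denote its exceptional divisor by $\wt D$. If $x\in D^0$, the stabilizer of $x$ has order $2$ and acts on $Y$ near $\tau^{-1}(x)$ as a reflection in $\wt D$. The map $\eta$ sends $\tau^{-1}(x)\cong\PP^1$ isomorphically onto a curve $R\subset\Gamma$, which we call a \emph{ruling}. The rulings cover a dense open subset of $\Gamma$, and $\lambda\cdot R=0$, $\delta\cdot R=-1$.

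The group $A[3]$ acts on $K$ by translations.

\begin{thm}[Hassett--Tschinkel]\label{thm:ht}
An $A[3]$-invariant class in $H^4(K;\QQ)$ that remains of type $(2,2)$ on all small deformations of $K$ is a multiple of $c_2(K)$.
\end{thm}

Indeed, by~\cite[Section~4 and Proposition~5.1]{HT}, the space of rational classes that remain of type $(2,2)$ is spanned by $81$ classes, which are permuted transitively by $A[3]$ and have sum $3c_2(K)$.

\subsection{Sheaves on $K$ and sheaves on $N$}\label{subsec:hat}
For a $G$-equivariant vector bundle $\cV$ on $N$, let $\Psi(\cV)=(\eta_*\tau^*\cV)^G$. This is a vector bundle on $K$ of the same rank, and the McKay correspondence gives
\begin{equation}\label{eq:bkr}
\Ext^p_K(\Psi(\cV),\Psi(\cV))\cong\Ext^p_N(\cV,\cV)^G .
\end{equation}
In fact $R\tau_*\eta^*\colon D^b(K)\to D^b_G(N)$ is an equivalence by~\cite{BKR,Hai} (see~\cite[Lemma~6.2]{Mea}), and by the projection formula its left adjoint sends $\cV^\vee$ to $\Psi(\cV)^\vee$. This form of the correspondence is due to Krug~\cite{Kru}.

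In the other direction, $K\setminus\Gamma$ is the quotient of $N\setminus D$ by a free action of $G$, and $D$ has codimension $2$. Given a reflexive sheaf $\cF$ on $K$, we pull it back to $N\setminus D$ and let $\wh\cF$ be the reflexive extension to $N$. It is $G$-equivariant, and $\wh{\Psi(\cV)}=\cV$. Taking determinants, we see that
\begin{equation}\label{eq:c1hat}
c_1(\cF)=x\lambda+y\delta\quad\Longrightarrow\quad c_1(\wh\cF)=x\theta .
\end{equation}
By Galois descent at the generic point, $\cG\mapsto\wh\cG$ is a bijection from the saturated subsheaves of $\cF$ to the $G$-invariant saturated subsheaves of $\wh\cF$.

\section{A lower bound for the discriminant}\label{sec:ineq}

\subsection{The result}
We say that a rank $4$ vector bundle $\cF$ on $K$ is \emph{split along the rulings} if, for every $x\in D^0$, the bundle $\eta^*\cF$ is isomorphic to $\cO(-\wt D)\oplus\cO^3$ in an analytic neighborhood of $\tau^{-1}(x)$. Such a bundle restricts to $\cO(1)\oplus\cO^3$ on every ruling.

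\begin{prp}\label{prp:ineq}
Let $\cF$ be a rank $4$ vector bundle on $K$ of degree $1$ on the rulings. Then
\begin{equation}\label{eq:ineq}
6\int_K\bigl(\Delta(\cF)-c_2(K)\bigr)\cdot\lambda^2\ \ge\ \int_N\Delta(\wh\cF)\cdot\theta^2 .
\end{equation}
If equality holds, then $\cF_{|R}\cong\cO(1)\oplus\cO^3$ for a general ruling $R$. If $\cF$ is split along the rulings, then equality holds.
\end{prp}

\subsection{Vector bundles on a blown-up surface}
Let $\sigma\colon\wt S\to S$ be the blow-up of a smooth projective surface at $n$ distinct points, with exceptional divisor $C=C_1+\dots+C_n$. For a vector bundle $V$ on $\wt S$, let $V'$ be the vector bundle $(\sigma_*V)^{\vee\vee}$. We regard discriminants on surfaces as integers.

\begin{lmm}[\textit{cf.} {\cite[Section~2]{Buc}}]\label{lmm:blowup}
Suppose that $V$ has rank $4$ and degree $1$ on each $C_j$. Then $\Delta(V)\ge\Delta(V')+3n$. If equality holds, then $V_{|C_j}\cong\cO(1)\oplus\cO^3$ for all $j$. If $V\cong\cO(-C)\oplus\cO^3$ in an analytic neighborhood of $C$, then equality holds.
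\end{lmm}

\begin{proof}
Let $X$ be either $V^\vee$ or $V(C)$. Then $X'$ is $(V')^\vee$ or $V'$, and $c_1(X)=\sigma^*c_1(X')+sC$ with $s=1$ or $s=3$ respectively. For a rank $4$ bundle on a surface with canonical class $\kappa$, Riemann--Roch reads
\[
8\chi=32\chi(\cO)+c_1\cdot(c_1-4\kappa)-\Delta .
\]
We have $\kappa_{\wt S}=\sigma^*\kappa_S+C$, and $s(s-4)C^2=3n$ in both cases. Hence
\[
\Delta(V)-\Delta(V')-3n=8\bigl(\chi(X')-\chi(X)\bigr)=8\bigl(\operatorname{length}(X'/\sigma_*X)+\operatorname{length}(R^1\sigma_*X)\bigr).
\]
This proves the inequality.

If equality holds, then $R^1\sigma_*X=0$ for both choices of $X$. The functor $R^1\sigma_*$ is right exact, so $H^1(C_j,X_{|C_j})=0$. Thus every summand $\cO(a)$ of $V_{|C_j}$ satisfies $-a\ge-1$ and $a-1\ge-1$, that is, $a\in\{0,1\}$. As the degree is $1$, we get $V_{|C_j}\cong\cO(1)\oplus\cO^3$. For the last assertion take $X=V^\vee$, and use $R\sigma_*\cO(C)=R\sigma_*\cO=\cO_S$.
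\end{proof}

\subsection{Proof of Proposition~\ref{prp:ineq}}
Choose a very ample line bundle on $N/G$ of class $l\bar\theta$, and let $S\subset N$ be the preimage of the intersection of two general divisors in its linear system. The sheaf $\wh\cF$ is reflexive, hence locally free outside a subset of dimension at most $1$. So $S$ avoids that subset and the fixed points of $G$. By Bertini's theorem $S$ is smooth and meets $D$ transversally. Under the map $x\mapsto(x,x,-2x)$ the class $\theta$ pulls back to $6\omega$. Therefore the number of points of $S\cap D$ is
\[
n=3l^2(6\omega)^2=108\,l^2q(\lambda).
\]

The surface $\wt S=\tau^{-1}(S)$ is the blow-up of $S$ at these points, and $\eta$ maps its exceptional curves isomorphically onto rulings. Let $V=(\eta^*\cF)_{|\wt S}$. Then $V'\cong\wh\cF_{|S}$, because these two vector bundles agree outside a finite set. Since $[S]=l^2\theta^2$ and $\eta_*[\wt S]=6l^2\lambda^2$, we obtain
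\[
\Delta(V)=6l^2\int_K\Delta(\cF)\cdot\lambda^2,\qquad
\Delta(V')=l^2\int_N\Delta(\wh\cF)\cdot\theta^2,\qquad
3n=6l^2\int_Kc_2(K)\cdot\lambda^2 ,
\]
the last equality by~\eqref{eq:fujiki}. Now apply Lemma~\ref{lmm:blowup}. If $\cF_{|R}\cong\cO(1)\oplus\cO^3$ for one ruling, then the same holds for a general ruling, because this bundle on $\PP^1$ is rigid. \qed

\section{A rigid rank 4 vector bundle on $K$}\label{sec:exist}

\subsection{The result}
The construction in this section is the one of~\cite[Section~5]{OGkum}.

\begin{prp}\label{prp:exist}
There is a rank $4$ vector bundle $\cE$ on $K$, split along the rulings, such that $\wh\cE$ is a $\theta$ stable vector bundle with $\Delta(\wh\cE)=0$, and
\[
c_1(\cE)=i\lambda-\delta,\qquad\Delta(\cE)=c_2(K),\qquad H^p(K,\End^0\cE)=0\ \text{ for all }p .
\]
\end{prp}

\subsection{A semi-homogeneous vector bundle on $N$}
Choose a symplectic basis $u_1,v_1,u_2,v_2$ of $H_1(A;\ZZ)$, with $\omega(u_1,v_1)=1$ and $\omega(u_2,v_2)=2d$. The sublattice spanned by $2u_1,v_1,u_2,v_2$ defines an isogeny $f\colon B\to A$ of degree $2$. Its kernel is generated by the class $\epsilon$ of $u_1$. The form $\frac i4\omega$ is integral on this sublattice, so there is a line bundle $L$ on $B$ with $c_1(L)=\frac i4f^*\omega$. Since $\frac i4\omega(u_1,v_1)\notin\ZZ$, the element $Q=T_\epsilon^*L\otimes L^{-1}$ of $\Pic^0(B)$ is nontrivial.

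Let $N_B\subset B^3$ be the kernel of the sum, and let $g\colon N_B\to N$ be the isogeny induced by $f$. Its kernel consists of $0$ and the three permutations of $(\epsilon,\epsilon,0)$. We set
\[
\cL=p_1^*L\otimes p_2^*L\otimes p_3^*L,\qquad \cW=g_*\cL .
\]
Permutation of the factors makes $\cW$ a $G$-equivariant vector bundle of rank $4$. Items~(1)--(3) below are instances of Mukai's results on semi-homogeneous bundles~\cite{Muk}.

\begin{lmm}\label{lmm:W}
The following hold.
\begin{enumerate}
\item $c_1(\cW)=i\theta$ and $\Delta(\cW)=0$.
\item $H^p(N,\End^0\cW)=0$ for all $p$.
\item $\cW$ is $\theta$ stable.
\item For $x\in D^0$, the transposition fixing $x$ acts on the fiber $\cW(x)$ with eigenvalues $1,1,1,-1$.
\end{enumerate}
\end{lmm}

\begin{proof}
We have $g^*\cW=\bigoplus_{z\in\ker g}T_z^*\cL$, and each summand has class $\frac i4g^*\theta$. This gives~(1).

For $z=(\epsilon,\epsilon,0)$ we have $T_z^*\cL\otimes\cL^{-1}\cong(p_1+p_2)^*Q\cong p_3^*Q^{-1}$. This is a nontrivial element of $\Pic^0(N_B)$, so it and its inverse have no cohomology. The same holds for the other nonzero $z\in\ker g$. Thus
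\[
\Ext^p(\cW,\cW)=\Ext^p(g^*\cW,\cL)=H^p(N_B,\cO).
\]
The last space has the same dimension as $H^p(N,\cO)$, and~(2) follows.

The bundle $\cW$ is polystable because $g^*\cW$ is, see~\cite[Lemma~3.2.3]{HL}, and it is simple by~(2). This gives~(3).

For~(4) we may take $x=(a,a,-2a)$. Then
\[
\cW(x)=\bigoplus_{b_1,b_2\in f^{-1}(a)}L(b_1)\otimes L(b_2)\otimes L(-b_1-b_2).
\]
The transposition acts trivially on the two summands with $b_1=b_2$, and it exchanges the other two.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:exist}}
Let $\cE=\Psi(\cW)$, so that $\wh\cE=\cW$. Let $x\in D^0$. By averaging and Lemma~\ref{lmm:W}(4), near $x$ the bundle $\cW$ has a frame $w_0,w_1,w_2,w_3$ such that the transposition fixing $x$ negates $w_0$ and fixes the others. The anti-invariant functions near a point of $\tau^{-1}(x)$ generate the ideal of $\wt D$. Hence near $\tau^{-1}(x)$ we have
\[
\eta^*\cE=\cO(-\wt D)w_0\oplus\cO w_1\oplus\cO w_2\oplus\cO w_3\subset\tau^*\cW .
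\]
So $\cE$ is split along the rulings. In particular it has degree $1$ on them, and~\eqref{eq:c1hat} gives $c_1(\cE)=i\lambda-\delta$.

By Lemma~\ref{lmm:W}(2), and by~\eqref{eq:bkr} applied to $\cW$ and to $\cO_N$,
\[
\Ext^p(\cE,\cE)\cong\Ext^p(\cW,\cW)^G\cong H^p(N,\cO)^G\cong H^p(K,\cO).
\]
Therefore $H^p(K,\End^0\cE)=0$ for all $p$.

It remains to compute $\Delta(\cE)=c_2(\End^0\cE)$. The obstructions to extending $\PP(\cE)$ along a deformation of $K$ lie in $H^2(K,\End^0\cE)=0$. So $\PP(\cE)$ extends to all small deformations of $K$, and $\Delta(\cE)$ remains of type $(2,2)$ on them; compare~\cite[Proposition~3.6 and Corollary~3.7]{OGk3n}.

Next let $b\in B[3]$. Translation by $(b,b,b)$ commutes with $G$, and it changes $\cL$ by the factor $p_1^*Q_b\otimes p_2^*Q_b\otimes p_3^*Q_b$, where $Q_b=T_b^*L\otimes L^{-1}\in\Pic^0(B)$. This factor is trivial because $p_1+p_2+p_3=0$. It is equivariantly trivial because $G$ acts trivially on its fiber at the origin. Since $f(B[3])=A[3]$, it follows that the isomorphism class of $\cE$ is invariant under $A[3]$.

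By Theorem~\ref{thm:ht}, $\Delta(\cE)$ is a multiple of $c_2(K)$. By the equality case of Proposition~\ref{prp:ineq} and $\Delta(\cW)=0$, the two classes have the same nonzero intersection number with $\lambda^2$. Hence they are equal in $H^4(K;\QQ)$, and so in $H^4(K;\ZZ)$, which is torsion free~\cite{KM}. \qed

\section{A characterization of $\cE$}\label{sec:uniq}

\subsection{The result}

\begin{prp}\label{prp:uniq}
Let $\cF$ be a rank $4$ vector bundle on $K$ with $c_1(\cF)=i\lambda-\delta$ and $\Delta(\cF)=c_2(K)$. If $\wh\cF$ is $\theta$ semistable, then $\cF\cong\cE$.
\end{prp}

Let $\cF$ be as in the statement. The left-hand side of~\eqref{eq:ineq} is zero, and the right-hand side is nonnegative by Theorem~\ref{thm:flat}. So Proposition~\ref{prp:ineq} gives
\begin{equation}\label{eq:extremal}
\int_N\Delta(\wh\cF)\cdot\theta^2=0,\qquad \cF_{|R}\cong\cO(1)\oplus\cO^3\ \text{ for a general ruling }R .
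\end{equation}
Note also that $\det\cF\cong\det\cE$, and hence $\det\wh\cF\cong\det\cW$.

\subsection{Comparison on $N$}

\begin{lmm}\label{lmm:onN}
The sheaves $\wh\cF$ and $\cW$ are isomorphic.
\end{lmm}

\begin{proof}
The sheaf $\cW^\vee\otimes\wh\cF$ is reflexive, and it is semistable by~\cite[Theorem~3.1.4]{HL}. Its first Chern class vanishes and its discriminant is $16\Delta(\wh\cF)$. By~\eqref{eq:extremal} and Theorem~\ref{thm:flat}, it is locally free and contains some $P\in\Pic^0(N)$. Thus $\wh\cF$ is locally free, and there is a nonzero map $\cW\otimes P\to\wh\cF$. This map is injective, since its source is stable and its target is semistable of the same slope. Its determinant is a nonzero section of $P^{-4}\in\Pic^0(N)$. Therefore
\[
P^4\cong\cO_N,\qquad \wh\cF\cong\cW\otimes P .
\]

Let $\Sigma\subset\Pic^0(N)$ be the subgroup of those $P'$ with $\cW\otimes P'\cong\cW$, and let $c\in G$ be a $3$-cycle. Both $\cW$ and $\wh\cF$ are invariant under $c$, so $P$, $c^*P$ and $(c^2)^*P$ are congruent modulo $\Sigma$. Their product is trivial, because $1+c+c^2=0$ as an endomorphism of $N$. Hence $P^3\in\Sigma$. Since $P^4$ is trivial, $P\in\Sigma$.
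\end{proof}

\subsection{Proof of Proposition~\ref{prp:uniq}}
By Lemma~\ref{lmm:onN}, $\Hom(\cW,\wh\cF)$ is a line spanned by an isomorphism. So $\cW$ is equivariantly isomorphic to $\wh\cF\otimes\rho$ for a character $\rho$ of $G$. This isomorphism descends to an isomorphism between $\cE$ and $\cF\otimes\Psi(\cO_N\otimes\rho)$ over $K\setminus\Gamma$. By~\eqref{eq:c1hat}, the class of the line bundle $\Psi(\cO_N\otimes\rho)$ is a multiple of $\delta$. After twisting by the appropriate multiple of $\Gamma$, we obtain an integer $j$ and a morphism
\[
\varphi\colon\cE\longrightarrow\cF(j\delta)
\]
that is an isomorphism outside $\Gamma$ and does not vanish identically on $\Gamma$.

The determinant of $\varphi$ is a section of $\cO(4j\delta)$ with no zeros outside $\Gamma$. Its divisor is therefore $2j\Gamma$, and $j\ge0$. By~\eqref{eq:extremal}, the restriction of $\varphi$ to a general ruling is a nonzero map
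\[
\cO(1)\oplus\cO^3\longrightarrow\cO(1-j)\oplus\cO(-j)^3 .
\]
Hence $j\le1$. If $j=1$, this map has rank at most $1$ at every point. Then $\det\varphi$ vanishes along $\Gamma$ to order at least $3$, whereas its divisor is $2\Gamma$. So $j=0$, and $\varphi$ is an isomorphism. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Choice of the polarization}
Let $(i,e)$ be as in Theorem~\ref{thm:main}, and let $k$ be an integer such that
\begin{equation}\label{eq:k}
k\equiv1\pmod{12},\qquad k>432 .
\end{equation}
Then $6k^2\equiv6\pmod{144}$, so $d=(e+6k^2)/4i^2$ is a positive integer. Take $(A,\omega)$ as in Section~\ref{subsec:kummer} with this value of $d$, and set
\[
h_t=i\lambda-t\delta\quad(0<t\le k),\qquad h=h_k .
\]
We have $i^2q(\lambda)=e+6k^2$, and hence $q(h_t)\ge q(h)=e>0$. The class $h$ is primitive because $\gcd(i,k)=1$. Its divisibility is $\gcd(i,6k)=i$, because $H^2(K;\ZZ)=H^2(A;\ZZ)\oplus\ZZ\delta$ and $\omega$ is primitive in the unimodular lattice $H^2(A;\ZZ)$.

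\begin{lmm}\label{lmm:nowall}
No class $h_t$ with $0<t\le k$ lies on a wall. All these classes are ample.
\end{lmm}

\begin{proof}
Let $\xi=x\lambda-y\delta\in\NS(K)$ be nonzero and orthogonal to $h_t$. This means that
\[
x(e+6k^2)=6t\cdot iy .
\]
So $x$ and $y$ are nonzero and of the same sign, and we may assume that they are positive. Put $z=iy$. Then $x(e+6k^2)\le6kz$. Since $e>0$, this gives $z>kx$, hence $z\ge kx+1$. It follows that
\[
i^2q(\xi)=x^2(e+6k^2)-6z^2\le-6z(z-kx)\le-6(k+1).
\]
Thus $q(\xi)<-k/6<-72$, which proves the first assertion. The class $h_t$ is ample for small $t$, because $-\delta$ is $\gamma$-ample. The second assertion now follows from Theorem~\ref{thm:walls}(1).
\end{proof}

In particular $[(K,h)]\in\Kum^i_e$.

\subsection{Existence and uniqueness on $(K,h)$}

\begin{lmm}\label{lmm:stab}
Let $\cF$ be a rank $4$ vector bundle on $K$ with $\Delta(\cF)=c_2(K)$.
\begin{enumerate}
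\item If $\wh\cF$ is $\theta$ stable, then $\cF$ is $h$ stable.
\item If $\cF$ is $h$ stable, then $\wh\cF$ is $\theta$ semistable.
\end{enumerate}
\end{lmm}

\begin{proof}
By Lemma~\ref{lmm:nowall} and Theorem~\ref{thm:walls}(2), $h_t$ stability of $\cF$ does not depend on the rational number $t\in(0,k]$. For a saturated subsheaf $\cG\subset\cF$ with $0<r(\cG)<4$, write
\[
\xi_\cG=4c_1(\cG)-r(\cG)c_1(\cF)=x_\cG\lambda+y_\cG\delta .
\]
By~\eqref{eq:c1hat}, the difference of slopes $\mu_\theta(\wh\cG)-\mu_\theta(\wh\cF)$ has the sign of $x_\cG$. By~\eqref{eq:fujiki}, the difference $\mu_{h_t}(\cG)-\mu_{h_t}(\cF)$ has the sign of
\begin{equation}\label{eq:linear}
q(\xi_\cG,h_t)=\Bigl(1-\frac tk\Bigr)\,i\,q(\lambda)\,x_\cG+\frac tk\,q(\xi_\cG,h).
\end{equation}

Suppose that $\wh\cF$ is stable. Then $x_\cG\le-1$ for all $\cG$. The numbers $q(\xi_\cG,h)$ are bounded above, because the $h$ slopes of the subsheaves of $\cF$ are. So for small $t$ the expression~\eqref{eq:linear} is negative for all $\cG$ at once. This proves~(1).

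Suppose that $\cF$ is $h$ stable. Then~\eqref{eq:linear} is negative for all rational $t\in(0,k]$, and letting $t\to0$ gives $x_\cG\le0$. So no $G$-invariant saturated subsheaf of $\wh\cF$ has slope greater than $\mu_\theta(\wh\cF)$. The maximal destabilizing subsheaf of $\wh\cF$ is $G$-invariant and saturated, and~(2) follows.
\end{proof}

\begin{crl}\label{crl:special}
The conclusion of Theorem~\ref{thm:main} holds for $(K,h)$.
\end{crl}

\begin{proof}
Tensoring by $\cO(\frac{k-1}4\delta)$ changes the first Chern class of a rank $4$ bundle from $h$ to $i\lambda-\delta$. It does not affect stability, the discriminant or $\End^0$. So we may consider bundles with $c_1=i\lambda-\delta$ instead. The bundle $\cE$ of Proposition~\ref{prp:exist} has the required invariants and cohomology, and it is $h$ stable by Lemma~\ref{lmm:stab}(1). Every $h$ stable vector bundle with the same invariants is isomorphic to $\cE$, by Lemma~\ref{lmm:stab}(2) and Proposition~\ref{prp:uniq}.
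\end{proof}

\subsection{The general point}
Let $\mathsf U\subset\Kum^i_e$ be the set of points at which the conclusion of Theorem~\ref{thm:main} holds. It suffices to prove that $\mathsf U$ is constructible and Zariski dense, for then it contains a dense open subset.

Choose a family of polarized fourfolds whose base $\mathsf P$ is of finite type and surjects onto $\Kum^i_e$. The stable vector bundles on its fibers that satisfy~\eqref{eq:inv} form a bounded family. Indeed, for semistable reflexive sheaves it is enough to fix the three leading coefficients of the Hilbert polynomial; see~\cite{Mar} or~\cite[Theorem~4.4]{Lan}. So these bundles have a relative moduli space $\mathsf M\to\mathsf P$ of finite type, see~\cite[Theorem~4.3.7]{HL}. By Chevalley's theorem, each of the following has constructible image in $\mathsf P$: the space $\mathsf M$, the complement of the diagonal in $\mathsf M\times_{\mathsf P}\mathsf M$, and the closed subset of $\mathsf M$ where $\End^0$ has nonzero cohomology. Removing the last two images from the first leaves the preimage of $\mathsf U$. Hence $\mathsf U$ is constructible.

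Suppose that the Zariski closure $\mathsf Z$ of $\mathsf U$ is not all of $\Kum^i_e$. Then $\dim\mathsf Z\le3$, because $\Kum^i_e$ is irreducible. Fix $k$ as in~\eqref{eq:k}, and let $(A,\omega)$ vary in its local deformation space, which is smooth of dimension $3$. The map $(A,\omega)\mapsto[(K_2(A),h)]$ has discrete fibers, since the period of $K_2(A)$ determines that of $A$. A very general $A$ has Picard number $1$, and then its image lies in $\mathsf U$ by Corollary~\ref{crl:special}. So the image of the map lies in an irreducible component $\mathsf Z_k$ of $\mathsf Z$ of dimension $3$, and it contains a nonempty subset of $\mathsf Z_k$ that is open in the classical topology. It follows that the fourfold parametrized by a very general point of $\mathsf Z_k$ has N\'eron--Severi lattice $\ZZ\lambda\oplus\ZZ\delta$, of discriminant $-6(e+6k^2)/i^2$. The components $\mathsf Z_k$ are therefore pairwise distinct. There are infinitely many choices of $k$, which is a contradiction. \qed

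\end{document}
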